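\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\orb{\mathcal{O}}
\newcommand\torb{\widetilde{\mathcal{O}}}
\newcommand\tN{\widetilde{N}}
\newcommand\dev{\mathbf{dev}}
\newcommand\SI{\mathbf{S}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\clo{\mathrm{Cl}}
\newcommand\Bd{\mathrm{bd}\,}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\tr{\mathrm{tr}\,}
\newcommand\eps{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Convex real projective orbifolds with arbitrary ends]{Convex real projective orbifolds with arbitrary ends: openness and closedness of deformations}
\author{Claude}
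\date{Autonomous unpublished manuscript}

\begin{abstract}
A real projective orbifold is properly convex if it is a quotient of a bounded convex domain in an affine chart. We consider noncompact strongly tame orbifolds whose end fundamental groups have infinite index. An end is called properly convex if it is also an end of some properly convex orbifold.

We prove that the properly convex structures form an open and closed subset of the space of structures with properly convex ends. We then identify them with a union of components of a space of holonomy homomorphisms with end structures. The ends need not be radial, totally geodesic, cuspidal or incompressible. Essential annuli and nilpotent normal subgroups are allowed. This extends theorems of Choi, of Cooper, Long and Tillmann, and of Cooper and Tillmann. Without the infinite index condition, both openness and closedness can fail.
\end{abstract}

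\maketitle

\section{Introduction}

\subsection{History and motivations}
Koszul \cite{Kos} showed that a closed properly convex manifold stays properly convex under small deformations. The corresponding closedness is due to Choi and Goldman \cite{CG} for surfaces. Benoist \cite{Ben3} proved it in all dimensions, for groups without infinite nilpotent normal subgroups. In the noncompact case a condition on the ends is needed, since a hyperbolic cusp can be deformed to a cone point.

Choi \cite{Ch1} treated ends that are horospherical, or radial or totally geodesic of (generalized) lens-type. His end groups are virtually products of hyperbolic and abelian groups. He assumes that they have infinite index (IE) and that there are no essential annuli (NA). For closedness he also excludes infinite nilpotent normal subgroups of finite-index subgroups. He concludes that the properly convex structures are open, and that they correspond to a union of components of a character space with end conditions. The monograph \cite{Ch2} relaxes several assumptions, but keeps the lens-type and horospherical ends.

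Cooper, Long and Tillmann \cite[Theorem 0.3]{CLT} proved openness under three conditions on the ends. They must be $\pi_1$-injective, they must be convex submanifolds with strictly convex boundary, and their developing images must vary continuously. Cooper and Tillmann \cite{CT1, CT2} proved closedness when the end groups are virtually $\bZ^{n-1}$. Openness for convex cocompact groups is in \cite{DGK1}.

The preface of \cite{Ch2} asks for a theory beyond radial and totally geodesic ends, and without lens or eigenvalue conditions. It records a principle that Choi discussed with Tillmann: the convexity of an orbifold should be equivalent to that of its end neighborhoods. We prove this principle for deformations, with ends of any kind.

\subsection{Some definitions}
Let $n\ge 2$, $V=\bR^{n+1}$ and $G=\mathrm{SL}_\pm(n+1,\bR)$. Let $\SI^n$ be the sphere of rays in $V$. A subset of $\SI^n$ is {\em bounded} if its closure lies in an open hemisphere. A {\em properly convex domain} is a nonempty bounded convex open set. A {\em bounded embedding} is an injective local diffeomorphism with bounded image.

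Let $\orb$ be a connected good $n$-orbifold without boundary, with universal cover $\torb$ and deck group $\Gamma$. We assume that $\orb$ is {\em strongly tame}, and we fix the following data. An open subset $U$ is identified with $\Sigma\times(-2,\infty)$, where $\Sigma$ is a closed, possibly disconnected, orbifold. The second coordinate is $t$, and $N_a=\orb-\{t>a\}$ is compact for $a>-2$. Put $N=N_0$. A tilde denotes the inverse image in $\torb$.

The components $S$ of $\partial\tN$ are called {\em walls}. The stabilizer $\Gamma_S$ of $S$ is an {\em end fundamental group}. We write $U_S=S\times(-2,\infty)$. As in \cite{Ch1}, we use the condition
\begin{itemize}
\item[(IE)] $[\Gamma:\Gamma_S]=\infty$ for every wall $S$.
\end{itemize}

A {\em real projective structure} is given by a homomorphism $h:\Gamma\to G$ and an $h$-equivariant local diffeomorphism $\dev:\torb\to\SI^n$. Every structure modeled on $\bR P^n$ lifts to such a pair. We use the topology of $C^\infty$-convergence of $\dev$ on compact sets. The structure is {\em properly convex} if $\dev$ is a diffeomorphism onto a properly convex domain.

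\begin{definition}\label{defn:ends}
A structure has {\em properly convex ends} if, for each wall $S$, the map $\dev$ embeds $U_S$ in an $h(\Gamma_S)$-invariant properly convex domain $K_S$, and $\dev(S\times[0,\infty))$ is closed in $K_S$.
\end{definition}

Thus each end of $\orb$ is an end of a properly convex orbifold $K_S/h(\Gamma_S)$. This is clearly necessary for $\orb$ to be properly convex. Horoballs, lens-cones, halves of lenses and generalized cusps all give ends of this kind.

\subsection{The openness and closedness theorems}

\begin{theorem}\label{thm:A}
Let $\orb$ be a noncompact strongly tame orbifold satisfying {\rm (IE)}. Then the properly convex structures form an open and closed subset of the space of real projective structures on $\orb$ with properly convex ends. Without {\rm (IE)}, the same holds within the subspace of structures with strongly irreducible holonomy.
\end{theorem}

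The domains $K_S$ are not required to vary continuously. They may jump, or converge to a set that is not properly convex. For openness, we do not even need the closedness of $\dev(S\times[0,\infty))$. So $U$ may be just a collar of the boundary of a compact core.

\begin{theorem}\label{thm:B}
Let $(\dev_i,h_i)\to(\dev,h)$ be structures on a strongly tame orbifold, where $\dev$ is a bounded embedding. Assume that {\rm (IE)} holds or that $h$ is strongly irreducible. If each $\dev_i$ is a bounded embedding on every $U_S$, then $\dev_i$ is a bounded embedding of $\torb$ for all large $i$.
\end{theorem}

We now turn to holonomy. In \cite{Ch1} an end is recovered from its holonomy by means of a fixed point or an invariant hyperplane. A general end has neither. Moreover, a limit of holonomies can belong to a nonhomeomorphic manifold \cite{AC}. We therefore record the ends together with the holonomy, following \cite{CLT}. Let $\mathcal R(\orb)$ be the space of triples $(h,e,K)$, where
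\begin{itemize}
\item $h\in\Hom(\Gamma,G)$ is arbitrary,
\item $e:\widetilde U\to\SI^n$ is an $h$-equivariant local diffeomorphism, and
\item $K=(K_S)$ is an equivariant family of domains satisfying Definition \ref{defn:ends} with $e$ in place of $\dev$.
\end{itemize}
We use algebraic convergence for $h$, convergence on compact sets in $C^\infty$ for $e$, and Hausdorff convergence for each $K_S$. A triple is {\em realized} by a properly convex structure $(\dev,h)$ on $\orb$ if $\dev=e$ on $\{t\ge a\}$ for some $a$. Every properly convex structure realizes a triple.

\begin{theorem}\label{thm:C}
Let $\orb$ be a noncompact strongly tame orbifold satisfying {\rm (IE)}.
\begin{itemize}
\item The realized triples form an open and closed subset of $\mathcal R(\orb)$, and hence a union of components.
\item The realizing structure is unique up to compactly supported diffeomorphisms of $\orb$ inducing the identity on $\Gamma$.
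\item For a convergent sequence of realized triples, the realizing structures can be chosen to converge, together with their developing images.
\end{itemize}
\end{theorem}

Here is a consequence that involves representations only. Choose one wall $S$ for each end, and any conjugacy class $\mathcal C_S\subset\Hom(\Gamma_S,G)$. Let $\Hom(\Gamma,G;\mathcal C)$ be the set of $h$ with $h|\Gamma_S\in\mathcal C_S$ for all chosen $S$.

\begin{corollary}\label{cor:D}
For $\orb$ as in Theorem \ref{thm:C}, the elements of $\Hom(\Gamma,G;\mathcal C)$ that are holonomies of properly convex structures on $\orb$ form a union of components.
\end{corollary}

Of the hypotheses of the openness and closedness theorem of \cite{Ch1}, only (IE) is kept, and admissibility of the ends is replaced by a necessary condition. We do not study strict convexity. Nor do we classify the representations of an end group that come from properly convex ends.

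\subsection{Outline}
Section \ref{sec:prel} contains preliminaries. In Section \ref{sec:conv} we show that a maximal $\Gamma$-invariant domain contains the outer part of any limit of convex ends. This fact replaces the lens, eigenvalue and continuity conditions. In Section \ref{sec:open} we prove openness. We follow geodesics through the ends, instead of patching Hessian metrics as in \cite{Ch1, CLT}. In Section \ref{sec:closed} we prove closedness and Theorem \ref{thm:C}. Section \ref{sec:ex} gives examples, which show that (IE) cannot simply be omitted.

\section{Preliminary}\label{sec:prel}

\subsection{Convex domains and their limits}
We identify a subset of $\SI^n$ with its cone in $V$. Closed cones include $0$. A {\em convex domain} is a nonempty open convex cone $K\ne V$. Its {\em lineality space} is $W(K)=\clo(K)\cap-\clo(K)$. We have $K+W(K)=K$, and $K$ is properly convex if and only if $W(K)=0$.

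Let $\Omega$ be properly convex. Write $x\le y$ if $y-x\in\clo(\Omega)$. A linear map is {\em positive} if it sends $\clo(\Omega)$ into itself. We use the following standard facts; see \cite{Benz, Vin, CLT}.
\begin{itemize}
\item[(F1)] The Hilbert metric $d_\Omega(x,y)=\frac12\log\inf\{ab: x\le ay,\ y\le bx\}$ is a proper Finsler metric that depends continuously on $\Omega$. Segments are geodesics, and metric neighborhoods of convex sets are convex. A discrete subgroup of $G$ preserving $\Omega$ acts properly on it.
\item[(F2)] For $x\in\Omega$ and positive $T$, we have $\|T\|\le C\|Tx\|$. The constant is locally uniform in $(\Omega,x)$.
\item[(F3)] The function $F_\Omega(x)=(\int_{\Omega^*}\exp(-\phi(x))\,d\phi)^{-1/(n+1)}$ is positive, concave and homogeneous of degree one. It tends to $0$ at $\Bd\Omega$, and it is invariant under the elements of $G$ preserving $\Omega$. For $0\ne w\in\clo(\Omega)$, the function $s\mapsto F_\Omega(x+sw)$ increases strictly to $\infty$.
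\item[(F4)] (Benz\'ecri) $G$ acts properly and cocompactly on the space of pointed properly convex domains.
\end{itemize}

Let $h_i\to h$ be representations of a group $H$ in $G$, and let $K_i$ be $h_i(H)$-invariant properly convex domains. Suppose that the sets $\clo(K_i)$ converge in $\SI^n$ to a set with nonempty interior $K$. We call $K$ a {\em limit domain} for $h(H)$. It is an invariant convex domain, and each compact subset of $K$ lies in $K_i$ for large $i$. An invariant properly convex domain is itself a limit domain.

\begin{lemma}\label{lem:limit}
Let $K$ be a limit domain for $h(H)$.
\begin{itemize}
\item[(i)] A subsequence of suitable multiples of $F_{K_i}$ converges locally uniformly to an invariant positive concave function $F$ on $K$. This function is homogeneous of degree one and constant along $W(K)$.
\item[(ii)] For $z\in K$ there is $C$ with $|\tr g|\le C\|gz\|$ for all $g\in h(H)$.
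\item[(iii)] If $h(H)$ is discrete and preserves a properly convex domain $\Omega$, then the translates of a compact subset of $K\cap\Omega$ are locally finite in $K\subset\SI^n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Positive concave functions normalized at a point form a normal family. A positive concave function on a line is constant.

(ii) A fixed ball about $z$ lies in $K_i$ for large $i$. So $gz\le C'\|gz\|z$ in the order of $K_i$, for every $g\in h_i(H)$. By iteration and (F2), the spectral radius of $g$ is at most $C'\|gz\|$. Let $i\to\infty$.

(iii) For $x$ in the compact set, $\|gx\|\to\infty$ uniformly by (F2), while $F(gx)=F(x)$. Hence $F(gx/\|gx\|)\to0$.
\end{proof}

\begin{lemma}\label{lem:center}
Let $H\subset G$ be a finitely generated discrete group preserving a properly convex domain $\Omega$. Let $y_j\in\Omega$ stay at bounded distance from an $H$-orbit. Suppose that $d_\Omega(y_j,gy_j)$ is bounded for each $g\in H$. Then, along a subsequence, $c_j\zeta_j^{-1}y_j$ converges to a vector in $\Omega$, for some $c_j>0$ and some central $\zeta_j\in H$.
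\end{lemma}
\begin{proof}
Choose $\eta_j\in H$ with $\eta_j^{-1}y_j$ in a compact set. For each generator $g$, the elements $\eta_j^{-1}g\eta_j$ lie in a finite set, so we may take them independent of $j$. Put $\zeta_j=\eta_j\eta_1^{-1}$.
\end{proof}

\subsection{The sides of a wall}\label{sub:sides}
Until the end of Section \ref{sec:open}, $(\dev,h)$ is a structure for which $\dev$ is a bounded embedding. Since $\Gamma$ acts properly on $\torb$, the homomorphism $h$ is discrete and faithful. We identify $\torb$ and $\Gamma$ with their images. Let $\Omega$ be a $\Gamma$-invariant properly convex domain containing $\torb$, for instance its convex hull. By cocompactness, $\tN$ and the walls are closed in $\Omega$.

Let $K$ be a convex domain containing a wall $S$ as a closed subset. Then $K-S$ has two components. The {\em outer side} $K^+=K^+_S$ is the one into which $t$ increases, and the {\em inner side} $K^-$ is the other. By Lemma \ref{lem:limit}(iii), this applies to every limit domain for $\Gamma_S$ containing $S$. If $K\subset L$ are two such domains, then $K^\pm=K\cap L^\pm$. Since $\tN$ is connected,
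\begin{equation}\label{eqn:decomp}
\Omega=\tN\sqcup\bigsqcup_S\Omega_S^+ .
\end{equation}

\begin{lemma}\label{lem:paste}
Let $K,K'\subset L$ be convex domains containing $S$, with $S$ closed in $L$. Then $K^-\cup S\cup K'^+$ is a convex domain.
\end{lemma}
\begin{proof}
This set is $(K\cup L^+)\cap(L^-\cup K')$. Take a segment with endpoints in $K\cup L^+$. Each component of its intersection with $L^-$ has endpoints in $K$, and so lies in $K$. Thus $K\cup L^+$ is convex. The same holds for $L^-\cup K'$.
\end{proof}

\begin{corollary}\label{cor:convex}
If $\dev$ is a bounded embedding and the ends are properly convex, then the structure is properly convex.
\end{corollary}
\begin{proof}
The set $S\times(0,\infty)$ is open and closed in $K_S^+$, so it equals $K_S^+=(K_S\cap\Omega)^+$. Hence $\torb$ is the intersection of the convex sets $\Omega_S^-\cup S\cup(K_S\cap\Omega)^+$.
\end{proof}

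The homological argument below follows Benoist \cite{Ben3} and Cooper and Tillmann \cite{CT2}.

\begin{lemma}\label{lem:hom}
Assume {\rm (IE)}.
\begin{itemize}
\item[(i)] If $(S\cup\Omega_S^+)/\Gamma_S$ is not compact, then every proper action of $\Gamma_S$ on a contractible manifold of dimension less than $n$ is cocompact.
\item[(ii)] Let $\sigma:\Gamma\to G$ be discrete and faithful, and let it preserve a properly convex domain $\Omega'$. Then no proper invariant subspace meets $\Omega'$. Each minimal nonzero invariant subspace $W$ is spanned by $W\cap\clo(\Omega')$. If $w$ is in the relative interior of this cone and $x\in\Omega'$, then each element of $\sigma(\Gamma)$ has bounded displacement on the ray $x+sw$, $s\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
For the homological claims we may assume that $\Gamma$ is torsion-free, by Selberg's lemma. We use coefficients $\bZ/2$.

(i) By (IE), $\tN/\Gamma_S$ is not compact. So both sides of the closed hypersurface $S/\Gamma_S$ in $\Omega/\Gamma_S$ have noncompact closure. Hence $H_{n-1}(\Gamma_S)\ne0$, which gives (i).

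(ii) First, $\Gamma$ has no proper action on a contractible manifold of dimension less than $n$. If $\Omega/\Gamma$ is compact, this follows from $H_n(\Gamma)\neq0$. Otherwise (i) applies to some $S$, and such an action would contradict (IE).

So no proper invariant subspace meets $\Omega'$, and the same holds for the dual domain. If $W\cap\clo(\Omega')=0$, then $W^\perp$ meets the dual domain by the separation theorem. Thus $W\cap\clo(\Omega')\ne0$, and it spans $W$ by minimality. For $g\in\sigma(\Gamma)$, there is $C$ with $g^{\pm1}x\le Cx$ and $g^{\pm1}w\le Cw$. The displacement of $g$ on the ray is at most $\log C$.
\end{proof}

\section{Convexity and maximal domains}\label{sec:conv}

In this section we assume that (IE) holds or that $\Gamma$ is strongly irreducible.

\subsection{The semisimplicity of the holonomy group}
For cocompact groups, the following is essentially due to Vey \cite{Vey}.

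\begin{proposition}\label{prop:vey}
$V$ is the direct sum of all its minimal nonzero $\Gamma$-invariant subspaces $V_1,\dots,V_k$. Central elements of $\Gamma$ act on each $V_j$ by positive scalars. Each projection $P_j:V\to V_j$ is a limit of positive multiples of central elements.
\end{proposition}
\begin{proof}
A positive map that commutes with $\Gamma$ and preserves a minimal subspace $W$ has an eigenvector in the cone $W\cap\clo(\Omega)$. So it acts on $W$ by a nonnegative scalar. This settles the irreducible case. Assume now (IE), and let $W\ne V$ be minimal.

Take the ray $r(s)=x+sw$ of Lemma \ref{lem:hom}(ii). If $r(s)$ were in some $\Omega_S^+$ and very far from $S$, then all generators of $\Gamma$ would preserve $\Omega_S^+$, by \eqref{eqn:decomp}. This contradicts (IE). So the ray stays at bounded distance from $\tN$. Lemma \ref{lem:center} gives $s_m\to\infty$ and central $\zeta_m$ with
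\[c_m\zeta_m^{-1}x+c_ms_m\zeta_m^{-1}w\longrightarrow y\in\Omega.\]
Both summands lie in $\clo(\Omega)$, so both are bounded. By (F2), we may assume that $c_m\zeta_m^{-1}\to P'$ and $\zeta_m/\|\zeta_m\|\to P$. The invariant subspace $P'V+W$ contains $y$, so it equals $V$.

The $c_m$ are bounded since $\|\zeta_m^{-1}\|\ge1$. Also $\|\zeta_m\|\to\infty$, since $w\notin\Omega$. Hence $PP'=0$, and $0\ne PV=PW\subset W$. So a positive multiple of $P$ is a projection onto $W$. It preserves all invariant subspaces, and therefore kills every other minimal one. Thus the sum of the minimal subspaces is direct. The common kernel of the projections contains no minimal subspace, so this sum is $V$.
\end{proof}

\begin{corollary}\label{cor:max}
Every limit domain for $\Gamma$ is properly convex. Hence $\torb$ lies in a maximal $\Gamma$-invariant properly convex domain.
\end{corollary}
\begin{proof}
If $W(K)\ne0$, then it contains some $V_j$, and $K$ contains a vector $z$ with $P_jz=0$. Lemma \ref{lem:limit}(ii) and Proposition \ref{prop:vey} give $\tr P_j=0$, which is false. The union of a chain of invariant properly convex domains is a limit domain, so Zorn's lemma applies.
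\end{proof}

{\em From now on, $\Omega$ is such a maximal domain.}

\subsection{The outer sides of limit domains}

\begin{lemma}\label{lem:bump}
Let $E\supset S$ be a properly convex domain invariant under a group $\Lambda$ with $\Gamma_S\subset\Lambda\subset G$. Suppose that the sets $gE^+$, $g\in\Lambda/\Gamma_S$, are disjoint. Let $X$ be a $\Gamma_S$-invariant convex domain containing $S$ as a closed subset, with $X^-=E^-$. Then each neighborhood of $\clo(E)$ in $\SI^n$ contains $gX$ for all but finitely many $g\in\Lambda/\Gamma_S$. The same holds with the signs exchanged.
\end{lemma}
\begin{proof}
Suppose that $p_m\in g_mX$ converges to $p\notin\clo(E)$, for distinct nontrivial cosets $g_m\Gamma_S$. Choose $x\in E^+$ not antipodal to $p$. The segment from $x$ to $p$ leaves $E$ at a point $q\neq p$. Since $E^+\subset g_mE^-\subset g_mX$, convexity gives $q\in g_mX$ for large $m$. As $q\notin E$, we have $q\in g_mX^+$. So the points of $E$ close to $q$ lie in $E\cap g_mX^+\subset g_mE^+$. This cannot happen for two values of $m$.
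\end{proof}

\begin{theorem}\label{thm:outer}
If $K$ is a limit domain for $\Gamma_S$ containing $S$, then $K^+\subset\Omega$.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma_S$ has finite index, so that $\Gamma$ is strongly irreducible. Then $W(K)=0$. An irreducible group preserving a properly convex cone contains a proximal element \cite{Ben1}. Apply this to a finite-index normal subgroup of $\Gamma$ contained in $\Gamma_S$. We obtain a rank-one map $x\mapsto\phi(x)v$ that is positive for $\Omega$ and for all $\gamma K$, $\gamma\in\Gamma$. By (F2), $\phi$ has no zero on these domains. They all meet $\Omega$, so $\phi$ has the same sign on all of them. Their convex hull is thus an invariant convex domain. It is properly convex by irreducibility, so it equals $\Omega$.

Assume from now on that $\Gamma_S$ has infinite index.

\smallskip
(I) {\em If $X$ is a $\Gamma_S$-invariant convex domain containing $S$ as a closed subset, and $X^-=\Omega^-$, then $X\subset\Omega$.}

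Call a sequence $\eta_m\in\Gamma$ {\em escaping} if, for each $S'\in\Gamma S$, the walls $\eta_mS'$ eventually leave every finite set of walls. Let $\mathcal T$ be the set of nonzero limits of positive multiples of escaping sequences. Then $\mathcal T\Gamma=\mathcal T$. The set
\[\widehat\Omega=\{x\in V: Tx\in\clo(\Omega)\text{ for all }T\in\mathcal T\}\]
is a closed $\Gamma$-invariant convex cone containing $\Omega$. It contains $X$ by Lemma \ref{lem:bump}. Its lineality space is the common kernel of $\mathcal T$, which is invariant. By maximality of $\Omega$, it suffices to find for each $j$ some $T\in\mathcal T$ with $TV_j\ne0$.

Write $P_j=\lim c_l\zeta_l$ with $\zeta_l$ central. After passing to a subsequence, each sequence $\zeta_lS'$ is eventually constant or leaves every finite set. Exhaust $\Gamma S$ by finite sets $\mathcal F_m$. Neumann's lemma \cite{Neu} says that, in an infinite transitive action, any finite set can be moved off any other. So some $\gamma_m$ moves off $\mathcal F_m$ the eventual values of the eventually constant sequences $\zeta_lS'$, $S'\in\mathcal F_m$. For large $l$, the element $\eta_m=\gamma_m\zeta_l$ satisfies $\eta_m\mathcal F_m\cap\mathcal F_m=\emptyset$, and $\eta_m/\|\eta_m\|$ is within $1/m$ of $\gamma_mP_j/\|\gamma_mP_j\|$. A limit point $T$ of $\eta_m/\|\eta_m\|$ lies in $\mathcal T$, and $T=TP_j$. This proves (I).

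\smallskip
Suppose that $K^+\not\subset\Omega$. Then there is $z\in K^+\cap\Bd\Omega$, and $z$ lies in the closure of $\Omega^+$.

\smallskip
(II) Suppose that $\|\gamma z\|\ge c\|\gamma\|$ for some $c>0$ and all $\gamma\in\Gamma_S$. The $\Gamma_S$-translates of a small ball about $z$ then stay in a small neighborhood of $\clo(\Omega)$. So the convex hull $L$ of these balls and $\Omega$ is properly convex, and $z\in L^+$. By Lemma \ref{lem:paste} and (I), we get $\Omega^-\cup S\cup L^+\subset\Omega$. This is a contradiction.

\smallskip
(III) Hence some limit $T_0$ of maps $\gamma/\|\gamma\|$, $\gamma\in\Gamma_S$, satisfies $T_0z=0$. It preserves $\clo(K)$ and kills an interior point, so $T_0V\subset W(K)$. By Lemma \ref{lem:limit}(ii), $\tr(\gamma T_0)=0$ for all $\gamma\in\Gamma_S$. So the ideal generated by $T_0$, in the algebra spanned by $\Gamma_S$, consists of trace-free matrices. It is therefore nilpotent.

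Let $m$ be maximal such that some product of $m$ elements of $\Gamma_ST_0\Gamma_S$ is nonzero. Let $\mathcal J$ be the convex cone generated by these products, and choose $T$ in its relative interior. Then $T$ is nonzero and positive for $\Omega$. Also $T^2=0$ and $TV\subset W(K)$. Fix $x_0\in\Omega$, and put $w=Tx_0$ and $r(s)=x_0+sw$. For each $\gamma\in\Gamma_S$ there is $C$ with $CT-\gamma T\in\mathcal J$, so that $\gamma w\le Cw$. In particular, $\gamma$ has bounded displacement on $r$.

We claim that $r(s)$ leaves every compact subset of $\Omega/\Gamma_S$ as $s\to\infty$. Otherwise Lemma \ref{lem:center} gives $y_l=c_l\zeta_l^{-1}r(s_l)\to y\in\Omega$, with $s_l\to\infty$ and $\zeta_l$ central in $\Gamma_S$. Now $T$ commutes with $\zeta_l$, and $Tr(s)=w\le r(s)/s$. So $0\le Ty_l\le y_l/s_l$. Hence $Ty=0$, contrary to (F2).

Represent the points $x\in S$ by vectors with $F_\Omega(x)=1$. Choose a continuous compactly supported $\chi\ge0$ on $S$ with $\sum_{\gamma\in\Gamma_S}\chi(\gamma^{-1}x)=1$. Define an equivariant map $\Phi:S\times[0,\infty)\to\Omega$ by
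\[\Phi(x,s)=x+s\sum_{\gamma\in\Gamma_S}\chi(\gamma^{-1}x)\,\gamma w .\]
For $x$ in a compact set, $\Phi(x,s)$ is at bounded distance from $r(s)$. So $\Phi$ is proper by the claim. It is the inclusion on $S\times\{0\}$, so its degree modulo $2$ differs on the two sides of $S$. Thus its image contains $\Omega^+$ or $\Omega^-$. The image lies in $K$, since each $\gamma w$ lies in $W(K)$.

Suppose that the image contains $\Omega^-$. Then $\Omega^-=(\Omega\cap K)^-$, and $\Omega^-\cup S\cup K^+$ is convex by Lemma \ref{lem:paste}. By (I), $z\in\Omega$, a contradiction.

Suppose that it contains $\Omega^+$, and take $F$ on $K$ from Lemma \ref{lem:limit}(i). The values $F(\Phi(x,s))=F(x)$ are bounded by cocompactness, while $F_\Omega(\Phi(x,s))\ge1$. Hence $F\le CF_\Omega$ on $\Omega^+$. Approaching $z$ gives $F(z)=0$, again a contradiction.
\end{proof}

\section{The openness of the convex structures}\label{sec:open}

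We prove Theorem \ref{thm:B}. With Corollary \ref{cor:convex}, it gives the openness in Theorem \ref{thm:A}. We may pass to subsequences freely.

\subsection{The geometric limits of the ends}
Let $K_{S,i}$ be the convex hull of $\dev_i(U_S)$. It is properly convex, the group $h_i(\Gamma_S)$ is discrete, and $\dev_i(S)$ divides $K_{S,i}$ into two sides $K_{S,i}^\pm$. There are finitely many orbits of walls. So we may assume the following for every $S$:
\begin{itemize}
\item $K_{S,i}$ converges to a limit domain $K_S\supset U_S$, and the functions of Lemma \ref{lem:limit}(i) converge;
\item the closures of $\dev_i(S)$ converge to a closed set $S_\infty\subset\SI^n$;
\item $h_i(\Gamma_S)$ converges to a group $\Lambda'_S$ in the Chabauty topology.
\end{itemize}
The group $\Lambda'_S$ preserves $K_S$ and $S_\infty$, and it may be larger than $\Gamma_S$. Each compact subset of $U_S$ is, for large $i$, covered by the $\dev_i$-image of a slightly larger one. Since $\dev_i|U_S$ is injective, it follows that $S_\infty\cap U_S=S$, and that
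\begin{equation}\label{eqn:disj}
gU_S\cap U_S=\emptyset\quad\text{for } g\in\Lambda'_S-\Gamma_S.
\end{equation}

Let $Z_S$ be the component of $K_S-S_\infty$ containing $S\times(0,\infty)$. Let $\bar Z_S$ be its closure in $K_S$, and let $\Lambda_S$ be its stabilizer in $\Lambda'_S$. By Theorem \ref{thm:outer},
\[\bar Z_S\subset S\cup K_S^+\subset\Omega.\]

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] Suppose that $h_i(\gamma_i)\dev_i(u_i)\to b\in\bar Z_S$, where $\gamma_i\in\Gamma_S$ and the $u_i$ lie in a compact subset of $S$. Then a subsequence of $h_i(\gamma_i)$ converges to an element of $\Lambda_S$.
\item[(ii)] Let $J\subset K_S$ be a connected set that meets $\bar Z_S$ and consists of limits of points of $K_{S,i}^+$. Then $J\subset\bar Z_S$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $g_i=h_i(\gamma_i)$. We may assume that the unit vectors $v_i=\dev_i(u_i)$ converge. By Lemma \ref{lem:limit}(i), the vectors $g_iv_i$ converge to a vector representing $b$.

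Suppose that $\|g_i\|\to\infty$. We may assume that $g_iv/\|g_i\|\to w\ne0$ for some vector $v$. For each $s\in\bR$, the points $v_i+sv/\|g_i\|$ eventually lie in the $\dev_i$-image of a fixed compact subset of $U_S$. Their images under $g_i$ tend to $b+sw$. So $w\in W(K_S)$, and the line $b+\bR w$ lies in $K_S$. This line cannot lie in $K_S^+$, since $K_S^+\subset\Omega$. Hence it meets $S$. By injectivity of $\dev_i|U_S$, the $\gamma_i$ then lie in a finite set. This is a contradiction.

So we may assume that $g_i\to g\in\Lambda'_S$, and then $b\in gS$. Each point of $Z_S$ lies in $K_{S,i}^+$ for large $i$. Each point of $g(S\times(-2,0))$ has a neighborhood lying in $K_{S,i}^-$ for large $i$. Since $Z_S$ meets the neighborhood $gU_S$ of $b$, it meets $g(S\times(0,\infty))$. Hence $gZ_S=Z_S$.

(ii) By (i), each point of $\bar Z_S-Z_S$ lies on $gS$ for some $g\in\Lambda_S$. The set $J$ misses $g(S\times(-2,0))$, and $g(S\times[0,\infty))\subset\bar Z_S$. So $J\cap\bar Z_S$ is open and closed in $J$.
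\end{proof}

Let $\Delta$ be the group generated by $\Gamma$ and all the $\Lambda_S$. Put $A=\tN\cup\bigcup_S\bar Z_S$. This set is $\Gamma$-invariant and contains $\torb$. The next lemma ends with a ping-pong argument of Klein--Maskit type. For other combination theorems in convex projective geometry, see \cite{DGK2}.

\begin{lemma}\label{lem:pingpong}
$\Delta A\subset\Omega$.
\end{lemma}
\begin{proof}
Fix $S$. Let $L$ be any $\Lambda_S$-invariant properly convex domain containing $Z_S\cup U_S$, and let $g\in\Lambda_S-\Gamma_S$. Both $gS$ and $g^{-1}S$ lie in $\bar Z_S-S$, and hence in $L^+$. So the connected set $g(S\cup L^-)$ misses $S$ and meets $L^+$. Thus
\begin{equation}\label{eqn:face}
g(S\cup L^-)\subset L^+\subset\Omega_S^+,
\end{equation}
where the second inclusion is Theorem \ref{thm:outer}.

Let $E$ be the interior of $\bigcap_{g\in\Lambda_S}g\Omega$. It contains $Z_S$. It also contains $U_S$, because \eqref{eqn:disj} gives $gU_S\subset K_S^+$ for $g\in\Lambda_S-\Gamma_S$. By \eqref{eqn:face}, the sets $gE^-$, $g\in\Lambda_S/\Gamma_S$, are disjoint.

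We claim that $E^-=\Omega_S^-$. Let $E_\eps$ be the open $\eps$-neighborhood of $E$ for $d_\Omega$. The set $X_\eps=E_\eps^-\cup S\cup E^+$ is convex by Lemma \ref{lem:paste}. Fix a properly convex neighborhood of $\clo(E)$. By Lemma \ref{lem:bump} with the signs exchanged, it contains all but finitely many $\Lambda_S$-translates of $X_1$. For small $\eps$ it therefore contains all translates of $X_\eps$. Apply \eqref{eqn:face} to their convex hull. We get $gE_\eps^-\subset\Omega$ for all $g\in\Lambda_S$, that is, $E_\eps^-\subset E$. So $E^-$ is open and closed in $\Omega_S^-$, which proves the claim.

For $g\in\Lambda_S-\Gamma_S$, we now have $g(S\cup\Omega_S^-)\subset\Omega_S^+$. Hence $g$ maps $A$ into $S\cup\Omega_S^+$. It also maps $S'\cup\Omega^+_{S'}$ into $\Omega_S^+$ for each $S'\ne S$. Since $\gamma\Lambda_S\gamma^{-1}=\Lambda_{\gamma S}$, every element of $\Delta$ has the form $g_1\cdots g_m\gamma$, with $\gamma\in\Gamma$, $g_j\in\Lambda_{S_j}-\Gamma_{S_j}$ and $S_j\ne S_{j+1}$. The lemma follows by induction on $m$.
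\end{proof}

\subsection{The geodesics of the deformed structures}
Let $M_i$ be obtained from $\tN$ by attaching $\dev_i(S)\cup K^+_{S,i}$ along each wall $S$, by means of $\dev_i$. It is a $\Gamma$-manifold containing $\torb$. The map $\dev_i$ extends to an equivariant local diffeomorphism $M_i\to\SI^n$. We will show that this extension is a bounded embedding for large $i$.

Fix a $\Gamma$-invariant Riemannian metric on $\torb$, a compact set $Q$ with $\Gamma Q=\tN_1$, and a properly convex domain $\Omega'\supset\clo(\Omega)$. For large $i$ we have $\dev_i(Q)\subset\Omega'$. A compact geodesic arc $\alpha$ in $M_i$ is {\em controlled} if $\dev_i(\alpha)\subset h_i(\gamma)\clo(\Omega')$ whenever $\alpha$ meets $\gamma Q$.

Let $\alpha$ be a controlled arc meeting $\tN_1$. It develops onto a segment of length less than $\pi$, so its interior has a Hilbert metric. Write $|\tau|_\alpha$ for the length of a subarc $\tau$ in this metric. On a spherical segment of length $\ell$, the Hilbert metric is at least $\cot(\ell/2)$ times the spherical one. Segments in $\clo(\Omega')$ have lengths bounded away from $\pi$. Translating each point of $\tau\cap\tN_1$ into $Q$, we obtain
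\begin{equation}\label{eqn:length}
\mathrm{length}(\tau\cap\tN_1)\le C|\tau|_\alpha,
\end{equation}
with $C$ independent of $\alpha$ and of large $i$. Fix $\rho>0$ so that the closed $\rho$-neighborhood of each wall $S$ lies in $U_S\cap\tN_1$. Then \eqref{eqn:length} gives:
\begin{itemize}
\item[$(*)$] Suppose that $\alpha$ meets $S$. Follow $\alpha$ from there for length $\rho$, or to its endpoint if that comes first. This subarc develops into $K_{S,i}$, and its Hilbert length in $\alpha$ is at least $\rho/C$.
\end{itemize}

Let $\tau$ be a compact geodesic arc starting in $\tN_1$. An {\em excursion} of $\tau$ is the closure of a component of $\tau-\tN$ not contained in $\tN_1$. The {\em pieces} of $\tau$ are the excursions and the complementary subarcs, which lie in $\tN_1$. Each excursion, except possibly the first, crosses some $S\times[0,1]$. So the number of pieces is bounded in terms of the length of $\tau\cap\tN_1$.

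\begin{proposition}\label{prop:controlled}
For large $i$, every compact geodesic arc in $M_i$ is controlled.
\end{proposition}
\begin{proof}
Call an oriented arc {\em bad} if, for some $\gamma$, it starts in $\gamma Q$ and its endpoint develops outside $h_i(\gamma)\Omega'$. It suffices to exclude bad arcs. Suppose that they exist for infinitely many $i$.

The bad subarcs of a given arc, with either orientation, form a compact set. Take a minimal one $\alpha_i$, and translate it so that $\gamma=1$. By minimality, $\alpha_i$ is controlled. We may assume that the segments $\dev_i(\alpha_i)$ converge to a segment $[x,y]$, with $x\in Q$ and $y\notin\Omega'$. Choose an interior point $y'$ of $[x,y]$ outside $\clo(\Omega)$. Let $\tau_i$ be initial subarcs of $\alpha_i$ whose developments converge to $[x,y']$.

Apart from a short initial arc in a chart about $x$, the arc $\tau_i$ has bounded Hilbert length in $\alpha_i$. By \eqref{eqn:length}, the length of $\tau_i\cap\tN_1$ is bounded. So we may assume that the number of pieces is constant. We prove the following for each successive piece, passing to subsequences.
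\begin{quote}
There are $\gamma_i\in\Gamma$ such that $h_i(\gamma_i)$ converges to an element $g\in\Delta$, and $\gamma_i^{-1}$ maps the terminal point of the piece into a fixed compact subset of $\tN_1$.
\end{quote}
By induction, we may assume this for the initial point of the piece. For the first piece, take $\gamma_i=1$. If the piece is not an excursion, it has bounded length in $\tN_1$, and the same $\gamma_i$ serve for the terminal point.

Suppose that the piece is an excursion. After applying $\gamma_i^{-1}$, it lies in $\dev_i(S)\cup K_{S,i}^+$ for a fixed wall $S$. It converges to a segment $[a,b]\subset\clo(K_S)$ with $a\in\bar Z_S$ and $g[a,b]\subset[x,y']$. All points of $[a,b]$ other than $b$ lie in $K_S$, and hence in $\bar Z_S$ by Lemma \ref{lem:Z}(ii). By Lemma \ref{lem:pingpong}, $gb\in\clo(\Omega)$. So $gb\ne y'$, and the excursion ends on the wall.

We have $b\in K_S$. This is clear if $b=a$. Otherwise $gb$ is an interior point of $[x,y]$. By $(*)$, the segment $[a,b]$ then extends beyond $b$ within $\clo(K_S)$, so again $b\in K_S$. Thus $b\in\bar Z_S$, and Lemma \ref{lem:Z}(i) completes the induction step.

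For the last piece we obtain $y'\in\Delta\tN_1$. By Lemma \ref{lem:pingpong}, $y'\in\Omega$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a large $i$ and a point $x\in Q\cap\tN$. The set of points of $M_i$ joined to $x$ by a geodesic arc is open. We show that it is closed.

Let $\tau_m$ join $x$ to $y_m$, where $y_m\to y\ne x$. Extend $\tau_m$ at both ends by a small fixed spherical length, within charts about $x$ and $y$. The extended arcs $\alpha_m$ are controlled. So they develop into $\clo(\Omega')$, and $|\tau_m|_{\alpha_m}$ is bounded. By \eqref{eqn:length}, the length of $\tau_m\cap\tN_1$ is bounded. We may assume that the number of pieces is constant and that their developments converge.

If the initial point of a piece stays in a compact subset of $M_i$, then so does the piece, along a subsequence. This is clear for the pieces in $\tN_1$. For an excursion we may fix its wall $S$, and it suffices to show that the limit of its terminal point lies in $K_{S,i}$. If the excursion ends at $y_m$, this holds because $y_m$ converges in $M_i$. If it ends on $S$, it follows from $(*)$ as in the previous proof. By induction, the $\tau_m$ stay in a compact set. So a subsequence converges to a geodesic arc from $x$ to $y$.

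Thus every point of $M_i$ is joined to $x$ by an arc developing into $\clo(\Omega')$. Hence $\dev_i(M_i)$ is bounded. If two points have the same image, then their arcs have the same development and the same initial point, so they coincide. Hence $\dev_i$ is injective.
\end{proof}

\section{The closedness of the convex structures}\label{sec:closed}

\subsection{The proof of Theorem \ref{thm:A}}
Let properly convex structures $(\dev_i,h_i)$, with images $\Omega_i$, converge to a structure $(\dev,h)$ with properly convex ends. The local diffeomorphism $\dev$ is a limit of embeddings, so it is injective. Thus $h$ is discrete and faithful, and we identify $\torb$ and $\Gamma$ with their images. We may assume that $\Omega_i$ converges to a limit domain $K\supset\torb$, with a function $F$ as in Lemma \ref{lem:limit}.

By Corollary \ref{cor:convex}, it suffices to show that $W=W(K)$ is zero. This is clear if $h$ is irreducible. So assume (IE), and suppose that $W\ne0$. Then $B=K/W$ is a properly convex domain of dimension less than $n$, possibly a point. The group $\Gamma$ acts on it by isometries.

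\smallskip
(I) {\em Each $\Gamma_S$ acts cocompactly on $B$.}

Lemma \ref{lem:hom}(i) holds for $\Gamma_S$, as we see by applying it to $(\dev_1,h_1)$. Put $Y=K\cap K_S$, with $K_S$ from Definition \ref{defn:ends}. It is properly convex and $\Gamma_S$-invariant.

Suppose that $W\cap\clo(Y)=0$, and let $x\in Y$. By (F2), the image of $\gamma x$ in $V/W$ tends to infinity as $\gamma\to\infty$ in $\Gamma_S$. But $F(\gamma x)=F(x)$, and $F$ descends to $K/W$. So $\Gamma_S$ acts properly on $B$, and hence cocompactly.

Suppose instead that $0\ne w\in W\cap\clo(Y)$. Each line $x+\bR w$ with $x\in Y$ meets $Y$ in a half-line. On it $F$ is constant, and $F_Y$ increases strictly from $0$ to $\infty$. So the subset $\{F_Y=F\}$ of $\SI^n$ is homeomorphic to the image of $Y$ in the sphere of $V/\bR w$, which is an open $(n-1)$-cell. The group $\Gamma_S$ acts on this subset properly, and hence cocompactly. It therefore acts cocompactly on the image of $Y$ in $B$. An open set on which a group of isometries of $B$ acts cocompactly is also closed. So this image is $B$.

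\smallskip
(II) Fix $x\in K$ and a wall $S$. By (I), there is $R$ such that the image in $B$ of every wall $\gamma S$ passes within $R$ of the image of $x$. The formula in (F1) gives $\limsup d_{\Omega_i}\le d_B$, uniformly on compact subsets of $K$. So any finite number of the walls $\dev_i(\gamma S)$ meet the $d_{\Omega_i}$-ball of radius $R+1$ about $x$, once $i$ is large. Also, a compact fundamental set of $S$ has image of diameter at most $R'$ in $\Omega_i$, with $R'$ independent of $i$.

The outer side of $\dev_i(S)$ in $\Omega_i$ is not cocompact, so it contains a point at distance $1$ from this wall. The open unit ball about that point lies in the outer side. Using $h_i(\Gamma_S)$, we can move the point to within $R'+1$ of any given point of the wall.

The outer sides are disjoint, and by (IE) there are infinitely many walls $\gamma S$. So the number of disjoint unit balls in a ball of radius $R+R'+3$ in $\Omega_i$ is unbounded as $i\to\infty$. This contradicts (F4). \qed

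\subsection{Three lemmas on realized triples}
From now on $\orb$ is noncompact and satisfies (IE). Fix a finite symmetric generating set of $\Gamma$.

\begin{lemma}\label{lem:open}
The image of a structure realizing $(h,e,K)$ depends only on $h$ and $e$. If $(h_i,e_i,K_i)$ converges to a triple realized by $(\dev,h)$, then for large $i$ it is realized by structures converging to $(\dev,h)$.
\end{lemma}
\begin{proof}
Let $\Omega$ and $\Omega'$ be two such images. Pass to a torsion-free subgroup of finite index, and take $a$ large. The inclusion of $(\Omega\cap\Omega')/h(\Gamma)$ in $\Omega/h(\Gamma)$ is a homotopy equivalence. So $\partial N_a$ bounds modulo $2$ in the smaller manifold. The larger one is connected and noncompact, so the bounding chain covers $N_a$. Hence $\Omega\subset\Omega'$, and the converse holds by symmetry. This argument uses only that both quotients have compact complements to the same ends.

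For the second claim, suppose that $\dev=e$ on $\{t\ge a\}$. Regard maps to $\SI^n$ as maps to $V$. Choose a smooth function $\psi$ on $\orb$, with values in $[0,1]$, equal to $0$ on $N_a$ and to $1$ on $\{t\geq a+1\}$. Put $u_i=(1-\psi)\dev+\psi e_i$. Choose a smooth compactly supported $\chi\ge0$ on $\torb$ whose translates have positive sum on $\tN_{a+2}$. On that set, let $\dev_i(p)$ be the direction of
\[\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)\,h_i(\gamma)\,u_i(\gamma^{-1}p).\]
This map is $h_i$-equivariant and equals $e_i$ where $t\ge a+1$, so we extend it by $e_i$. It converges to $\dev$, and it is a local diffeomorphism for large $i$. (This is the extension theorem of \cite[Section 1]{CLT}.) Now apply Theorem \ref{thm:A} with $U$ replaced by $\{t>a+1\}$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $(h,e,K)$ be realized with image $\Omega$. Then the convex hull $L$ of $\Omega\cup K_S$ is properly convex, and $e(S\times[0,\infty))$ is closed in $L$.
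\end{lemma}
\begin{proof}
For large $a$, the set $Y=e(S\times[a,\infty))$ is closed in both $\Omega$ and $K_S$. Take $y_m\in Y$ with $t\to\infty$. The balls of any fixed radius about $y_m$, for either Hilbert metric, eventually lie in $Y$.

By (F4), we may choose $g_m\in G$ so that $g_m(\Omega,y_m)$ converges to a pointed properly convex domain $(\Omega_0,y)$. We may assume that $g_mK_S$ converges too. The interior $K_0$ of its limit contains $\Omega_0$. Each point of $K_0$ is at bounded distance from $g_my_m$ in $g_mK_S$, so it lies in $g_m\Omega$ for large $m$. Hence $K_0=\Omega_0$, and $g_m(\Omega\cup K_S)$ is bounded for large $m$. So $L$ is properly convex.

The cocompact set $e(S\times[0,a])$ is closed in $L$. Suppose that $z\in L-Y$ is a limit point of $Y$. A small ball about $z$ misses $e(S\times\{a\})$. Its intersections with $\Omega$ and $K_S$ are connected and meet $Y$, so they lie in $Y$ and coincide. A supporting hyperplane of $K_S$ at $z$ therefore also supports $\Omega$. This contradicts $z\in L$.
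\end{proof}

Fix a continuous compactly supported $\chi\ge0$ on $\torb$ whose translates have positive sum on $\tN$. For $x$ in an $h(\Gamma)$-invariant convex domain, put
\[f_{h,x}(p)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)\,h(\gamma)x,\qquad p\in\tN.\]
Balls are convex. So the distance from any point $f_{h,x}(p)$ to the orbit of $x$ is bounded in terms of the displacements of $x$ by the generators.

\begin{lemma}\label{lem:near}
For each $R$ there is $R'$ with the following property. Let $(\dev,h)$ be a properly convex structure on $\orb$ with image $\Omega$. If the generators move $x,x'\in\Omega$ by at most $R$, then $d_\Omega(x',h(\Gamma)x)\le R'$.
\end{lemma}
\begin{proof}
Extend $f_{h,x}$ to an equivariant map $f:\torb\to\Omega$ that equals $\dev$ for large $t$. It is properly homotopic to $\dev$. Let $Y$ be the union of the translates of the segments from $x'$ to its images under the generators. The set $Y$ is connected and invariant. It suffices to show that it meets $f(\tN)$.

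Suppose not. Then the degree modulo $2$ of $f|S\times[0,\infty)$ is constant along $Y$. By equivariance it depends only on the orbit of $S$. By properness it is nonzero for only finitely many $S$. So it is always zero, by (IE). But the sum of these degrees is the degree of $f$, which is $1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:C}}
Lemma \ref{lem:open} gives the openness and the convergence of the structures. It also gives uniqueness: if $\dev$ and $\dev'$ realize the same triple, then $\dev^{-1}\circ\dev'$ is the required diffeomorphism.

Let $(h_i,e_i,K_i)\to(h,e,K)$, where the $i$th triple is realized by $\dev_i$ with image $\Omega_i$. It remains to show that a subsequence of $\Omega_i$ converges to the image of a structure realizing $(h,e,K)$. We again pass to subsequences freely.

\smallskip
(I) {\em The domains $\Omega_i$ converge to a properly convex domain $\Omega$, and $h$ is discrete and faithful.}

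In this step we may pass to a finite cover, since elements of a fixed finite order cannot converge to the identity. So assume that $\Gamma$ is torsion-free and that $h_1(\Gamma)$ has connected Zariski closure. This closure is reductive by Proposition \ref{prop:vey}. Hence every nilpotent normal subgroup of $\Gamma$ is central.

Let $P_{1,i},\dots,P_{k,i}$ be the projections of Proposition \ref{prop:vey} for $h_i$. They are positive for $\Omega_i$. So each central element has bounded displacement on $\Omega_i$. It therefore preserves every outer side, and it lies in every $\Gamma_S$. It follows that the $P_{j,i}$ are also positive for $K_{S,i}$. Their sum is the identity, and $K_{S,i}\to K_S$. By (F2) they are bounded, and we may assume that $P_{j,i}\to P_j$.

We now renormalize, as in \cite{Ch1, CT1}. Let $A_i$ be the sum of the images of the generators under $h_i$. Choose $c>\sup\|A_i\|$ and $u_i\in\Omega_i$. The vector $x_i=\sum_{m\ge0}c^{-m}A_i^mu_i$ lies in $\Omega_i$ and satisfies $A_ix_i\le cx_i$. So the generators move $x_i$ by at most $\log c$. By (F4), there are $\beta_i\in G$ such that
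\[\beta_i(\Omega_i,x_i)\to(\Omega',x'),\qquad \sigma_i=\beta_ih_i\beta_i^{-1}\to\sigma,\qquad \beta_iP_{j,i}\beta_i^{-1}\to P'_j,\]
with $\Omega'$ properly convex.

We claim that no sequence $\gamma_i\ne1$ has $\sigma_i(\gamma_i)\to1$. We use the Zassenhaus lemma, as in \cite{GM}. It gives a neighborhood of $1$ in $G$ such that the logarithms of the elements of any discrete subgroup lying in it generate a nilpotent Lie algebra \cite{KM}, \cite[Chapter VIII]{Rag}. Suppose that such $\gamma_i$ exist, and take $i$ large. For $m\le\dim G+1$, consider the conjugates of $\sigma_i(\gamma_i)$ by words of length at most $m$. Their logarithms generate a nilpotent Lie algebra $\mathfrak n_m$. For some $m$ we have $\mathfrak n_m=\mathfrak n_{m+1}$, and then $\sigma_i(\Gamma)$ normalizes $\mathfrak n_m$. So the normal closure of $\gamma_i$ is nilpotent, and $\gamma_i$ is central. Hence $h_i(\gamma_i)=\sum_j\lambda_{j,i}P_{j,i}$ with $\lambda_{j,i}\to1$, and $h_i(\gamma_i)\to1$. But $\gamma_i\in\Gamma_S$, and the embeddings $e_i|U_S$ converge. So $\gamma_i=1$ for large $i$, which proves the claim.

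Thus $\sigma$ is discrete and faithful. Moreover, the number of elements of $\sigma_i(\Gamma)$ in a given compact subset of $G$ is bounded independently of large $i$.

Next, $\sigma$ is irreducible on each $P'_jV$. Otherwise, take a minimal subspace $W\subsetneq P'_jV$ and the ray $r(s)=x'+sw$ of Lemma \ref{lem:hom}(ii). The proper invariant subspace $W+\ker P'_j$ misses $\Omega'$, so $w\notin P'_j\Omega'$. Hence $P'_jr(s)$ leaves every compact subset of the properly convex domain $P'_j\Omega'$.

The generators have bounded displacement on $r$. By Lemma \ref{lem:near}, there is $R'$ such that, for each $s$ and all large $i$, the point $r(s)$ is within $R'$ of $\sigma_i(\eta_{s,i})\beta_ix_i$ in $\beta_i\Omega_i$, for some $\eta_{s,i}\in\Gamma$. For a generator $\gamma$, the elements $\sigma_i(\eta_{s,i}^{-1}\gamma\eta_{s,i})$ then lie in a fixed compact set. So for each $i$, the $\eta_{s,i}$ induce at most $m_0$ inner automorphisms, with $m_0$ independent of $i$.

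Choose $m_0+1$ values of $s$ for which the points $P'_jr(s)$ are more than $2R'$ apart, and take $i$ large. For two of these values, $\zeta=\eta_{s,i}\eta_{s',i}^{-1}$ is central. It moves $r(s')$ to within $2R'$ of $r(s)$. But $\zeta$ acts by a scalar on the $j$th summand, and the projection to that summand does not increase Hilbert distances. This is a contradiction.

The representation $h|P_jV$ has the same character as $\sigma|P'_jV$, so it is irreducible too. A limit of the cones $P_{j,i}\clo(\Omega_i)$ is a nonzero invariant convex cone in a half-space of $P_jV$. Hence it spans $P_jV$ and contains no line. Since $\clo(\Omega_i)$ is the direct sum of the cones $P_{j,i}\clo(\Omega_i)$, the domains $\Omega_i$ converge to a properly convex domain $\Omega$. The proof of the claim also applies with $\beta_i=1$, so $h$ is discrete and faithful.

\smallskip
(II) {\em There is $a$ with $e_i(\{t\geq a\})\subset\Omega_i$ for all large $i$.}

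Fix $S$. Let $L_i$ be the convex hull of $\Omega_i\cup K_{S,i}$. By Lemma \ref{lem:hull}, we may assume that $L_i$ converges to a limit domain $L\supset\Omega\cup K_S$. By the same lemma, the outer side of $e_i(S)$ in $L_i$ is $e_i(S\times(0,\infty))$. We claim:
\begin{itemize}
\item[$(**)$] For each compact $J\subset L$ there is $a$ such that $e_i(S\times[a,\infty))$ misses $J$ for all large $i$.
\end{itemize}

Suppose instead that $e_i(p_i)\to z\in L$, with $p_i\in U_S$ and $t(p_i)\to\infty$. If $z\in K_S$, then $e_i(p_i)$ is joined to $e_i(S)$ by a path of bounded length in $K_{S,i}$. For each $a$, this path eventually crosses $e_i(S\times[0,a])$. On $S\times[0,a]$ the Hilbert metrics of $K_{S,i}$ converge uniformly to that of $K_S$. The width of this band in $K_S$ tends to infinity with $a$, by Definition \ref{defn:ends}. This is a contradiction.

If $z\notin K_S$, then each small ball about $z$ eventually lies in $L_i$ and meets both sides of $e_i(S)$. So $z=\lim h_i(\gamma_i)e_i(q_i)$, with $\gamma_i\in\Gamma_S$ and $q_i$ in a compact subset of $S$. Regard $e_i(q_i)$ as unit vectors. The vectors $h_i(\gamma_i)e_i(q_i)$ are bounded, by Lemma \ref{lem:limit}(i) for $L$. By (F2) for $K_{S,i}$, the $h_i(\gamma_i)$ are bounded. Their limit points preserve $K_S$, so $z\in K_S$. This proves $(**)$.

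Fix $x\in\Omega$. Define a convergent sequence of equivariant maps $f_i:\torb\to\SI^n$ as follows. Use $f_{h_i,x}$ on $\tN$, use $e_i$ on $\{t\ge1\}$, and interpolate along segments in between. Then $f_i$ maps $S\times[0,\infty)$ properly into $L_i$. By $(**)$ and equivariance, there is $a>1$ such that $e_i(S\times[a,\infty))$ misses $f_i(S\times[0,1])$ for large $i$. So $f_i|S\times[0,\infty)$ has degree $\pm1$ at each point of $e_i(S\times[a,\infty))$.

On the other hand, $f_i|S$ extends to an equivariant map $S\times[0,\infty)\to\Omega_i$ that equals $e_i$ for large $t$. The two maps are properly homotopic in $L_i$ relative to $S$, so they have the same degrees. Hence $e_i(S\times[a,\infty))\subset\Omega_i$.

\smallskip
(III) {\em There is $b$ such that $e$ is injective on $\{t>b\}\subset\torb$.}

By (II), we may shrink $U$ and shift $t$ so that $e_i(\widetilde U)\subset\Omega_i$ and $e(\widetilde U)\subset\Omega$. Construct $f_i$ again. It is now a map to $\Omega_i$, properly homotopic to $\dev_i$. On $\{t>1\}$ it is a local diffeomorphism with the orientation of $\dev_i$. So each point of $\Omega_i-f_i(\tN_1)$ lies in exactly one of the sets $Y_{S,i}=e_i(S\times(1,\infty))$.

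Choose $r$ so that, for large $i$, the generators move $x$ by at most $r$, and $f_i(\tN_1)$ lies within $r$ of the orbit of $x$. Suppose that some $Y_{S,i}$ contains a ball of radius $3r+2$ centered on $f_i(\tN_1)$. After a translation, it contains the ball of radius $2r+2$ about $x$. By (IE), some generator $\gamma$ does not preserve $S$. The ball of radius $r+2$ about $x$ then lies in $Y_{S,i}\cap Y_{\gamma S,i}$, and hence in $f_i(\tN_1)$. But $\orb$ is noncompact, so this ball contains a point at distance $r+1$ from the orbit of $x$. This is a contradiction.

By $(**)$, there is $b$ such that, for large $i$, the balls of radius $3r+2$ centered on $e_i(S\times(b,\infty))$ lie in $Y_{S,i}$. So the sets $e_i(S\times(b,\infty))$ miss $f_i(\tN_1)$, and they are pairwise disjoint. Thus $e_i$ is injective on $\{t>b\}$, and so is $e$.

\smallskip
(IV) By $(**)$, each set $e(S\times[0,\infty))$ is closed in $\Omega$. With (III), this shows that $e$ embeds the subset $\{t\ge b+1\}$ of $\orb$ as a closed subset of $\orb'=\Omega/h(\Gamma)$. So $f=\lim f_i:\torb\to\Omega$ is proper. Points far out in these ends have exactly one preimage, at which $f$ is a local diffeomorphism. Hence $f$ has degree $\pm1$ and is onto. The complement of the ends in $\orb'$ is therefore compact.

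So $\orb'$ is a strongly tame properly convex orbifold with the same ends and end groups as $\orb$. Apply Lemma \ref{lem:open} to $\orb'$. For large $i$, the triple $(h_i,e_i,K_i)$ is realized on $\orb'$ by a developing map $\dev'_i$ defined on $\Omega$. By the first part of the proof of that lemma, its image is $\Omega_i$. Then $(\dev'_i)^{-1}\circ\dev_i:\torb\to\Omega$ is an $h$-equivariant diffeomorphism that equals $e$ for large $t$. It realizes $(h,e,K)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:D}]
The set $\Hom(\Gamma,G;\mathcal C)$ is semialgebraic, so its components are path-connected. Let $h_s$ be a path in it, where $(\dev,h_0)$ is properly convex with image $\Omega$. The orbit maps $G\to\mathcal C_S$ are fiber bundles. So there are paths $g_{S,s}\in G$ starting at $1$ that conjugate $h_0|\Gamma_S$ to $h_s|\Gamma_S$. For the chosen walls, put $e_s=g_{S,s}\circ\dev$ on $U_S$ and $K_{S,s}=g_{S,s}\Omega$. Extend these by equivariance. This is a path in $\mathcal R(\orb)$ starting at a realized triple, and Theorem \ref{thm:C} applies.
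\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Closedness fails without (IE)]
Let $\mathbb H\subset\bR^n$ be the hyperboloid model of hyperbolic $(n-1)$-space, and let $\mathbb H/\Gamma$ be a closed manifold. Put $\orb=\mathbb H/\Gamma\times\bR$, and let $\Gamma$ act trivially on the last factor of $V=\bR^n\oplus\bR$. The maps
\[\dev_i(x,u)=(x,\ i\tanh(u/i)),\qquad i=1,2,\dots,\]
are diffeomorphisms onto open ellipsoids. They converge to $\dev(x,u)=(x,u)$, whose image is not properly convex. Both ends of the limit are properly convex. Indeed, we may take for $K_S$ the two halves $\{\pm u>0\}$ of the image.
\end{example}

\begin{example}[Openness fails without (IE)]
Let $\orb=\bR/\bZ\times(-1,1)$. For small $\eps\ge0$, put
\[\dev_\eps(s,u)=\Bigl(\mathrm e^{-2s},\ \mathrm e^{(1+\eps)s}\bigl(u+\eps\tan\tfrac{\pi u}{2}\bigr),\ \mathrm e^{(1-\eps)s}\Bigr).\]
For $\eps=0$ this is a diffeomorphism onto the triangle $\{x_1>0,\ |x_2|<x_3\}$. For $\eps>0$ its image is $\{x_1>0,\ x_3>0\}$, which is not properly convex. The ends stay properly convex, because the sets $\{\pm u\ge\frac12\}$ embed as closed subsets of two coordinate triangles.
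\end{example}

\begin{example}
Let $M$ be a complete hyperbolic $3$-manifold whose fundamental group is finitely generated and Zariski dense in the isometry group. It is strongly tame by Agol \cite{Agol} and Calegari and Gabai \cite{CaGa}. Its holonomy is strongly irreducible on $\bR^4$. So Theorems \ref{thm:A} and \ref{thm:B} apply to its projective deformations, even if $M$ has degenerate ends, rank-one cusps or compressible ends. A Zariski dense end group is not virtually nilpotent, and it preserves no point or hyperplane. Such an end is neither radial, nor totally geodesic, nor a generalized cusp.
\end{example}

\end{document}
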